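\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\X}{\mathbf X}
\newcommand{\Z}{\mathbf Z}
\newcommand{\XX}{\mathbb X}
\newcommand{\A}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\YY}{\mathcal Y}
\newcommand{\hh}{\mathfrak h}
\newcommand{\kk}{\mathsf k}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
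\newcommand{\scal}[1]{\langle #1\rangle}

\begin{document}

\title{A converse to the renormalization of rough paths by translation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bruned, Chevyrev, Friz and Prei{\ss} showed that translations act on rough paths, and that their effect on a differential equation is a change of vector fields. We prove the converse of both statements for fractional Brownian noise, for every Hurst parameter $H\in(0,1)$. Every smooth stationary flow which depends locally on the noise solves a rough differential equation with deterministic vector fields. Every local stationary branched rough path is a translation, and we find its exact H\"older regularity. No moment bound and no scaling property is assumed. For $1/4<H\le 3/4$, time and the noise are the only drivers. For $H\le 1/4$ the noise vector fields must commute, and for $H>3/4$ finitely many Hermite processes must be added.
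\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Renormalization by translation}

If $X$ is too irregular for classical integration, the equation
\begin{equation}\label{eq:intro}
dY_t=f_0(Y_t)\,dt+\sum_{i=1}^d f_i(Y_t)\,dX^i_t,\qquad Y_t\in\R^e,
\end{equation}
has a meaning only once $(t,X)$ is lifted to a rough path $\X$, and different lifts give different solutions. Bruned, Chevyrev, Friz and Prei{\ss} \cite{BCFP19} organised a large family of such choices. To linear combinations $v=(v_0,\dots,v_d)$ of trees with at most $n$ nodes they associate a \emph{translation} $M_v$, which replaces the one-node tree $\bullet_i$ by $\bullet_i+v_i$. They prove two things about it. First, if $\X$ is an $\alpha$-H\"older rough path, then $M_v\X$ is an $\alpha/n$-H\"older rough path, and the exponent improves to $\alpha\wedge(1/n)$ if only time is translated \cite[Thm.~30]{BCFP19}. Second,
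\begin{equation}\label{eq:conversion}
dY=f(Y)\,d(M_v\X)\qquad\Longleftrightarrow\qquad dY=f^v(Y)\,d\X
\end{equation}
for explicit vector fields $f^v$ \cite[Thm.~38]{BCFP19}. The It\^o--Stratonovich correction is the simplest instance. These results have since been carried over to other Hopf algebras \cite{Rah22,BFPP22,BBH25}, and to time-dependent perturbations by a non-canonical construction \cite{TZ20}.

A translation is \emph{local}: what it produces on $[s,t]$ depends only on the signal on $[s,t]$. It is also \emph{stationary}: it commutes with time shifts. One asks the same of any renormalization procedure, and this raises two questions.

{\it
\begin{enumerate}[label=(\arabic*)]
\item Is every local stationary solution theory, however it was constructed, given by a rough differential equation with modified vector fields?
\item Is every local stationary rough path a translation, and how regular is it?
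\end{enumerate}}

We answer both questions when $X$ is a fractional Brownian motion, for all $H\in(0,1)$. Theorem~\ref{thm:flows} states that a continuous flow of smooth maps of $\R^e$ which is local and stationary is the solution flow of
\begin{equation}\label{eq:RDE}
dY=\sum_{a\in\A}V_a(Y)\,dX^a
\end{equation}
for unique deterministic smooth vector fields $V_a$. The drivers $X^a$ and the constraint on $V$ are listed in Table~\ref{tab}. The flow is not assumed to have moments, to be H\"older continuous in time, or to be related to any equation.

\begin{table}[htbp]
\centering
\begin{tabular}{|l|l|l|}
\hline
Hurst parameter & drivers $X^a$ & constraint\\ \hline
$0<H\le 1/4$ & $t,X^1,\dots,X^d$ & $V_1,\dots,V_d$ commute\\ \hline
$1/4<H\le 3/4$ & $t,X^1,\dots,X^d$ & none\\ \hline
$3/4<H<1$ & $t,X^1,\dots,X^d$, Hermite processes of rank $<\frac1{2(1-H)}$ & none\\ \hline
\end{tabular}
\caption{All local stationary flows over fractional Brownian motion}
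\label{tab}
\end{table}

Theorem~\ref{thm:paths} states that the local stationary branched rough paths are exactly the translations $M_v\X$ of the lift of these drivers, subject to the same constraint. It also replaces the exponents of \cite[Thm.~30]{BCFP19} by a necessary and sufficient condition. If $X^a$ has self-similarity exponent $H_a$ and $\bullet_a+v_a$ has degree $N_a$, then
\[
M_v\X\text{ is $\beta$-H\"older}\qquad\Longleftrightarrow\qquad \beta N_0\le 1\ \text{ and }\ \beta N_a<H_a\text{ for all }a\neq 0 .
\]
In particular, counterterms that are nonlinear in the mollified noise, or that oscillate in space, lead to no smooth limits other than \eqref{eq:RDE} (Corollary~\ref{cor:limits}). A deterministic converse for continuous maps on rough path space follows as well (Corollary~\ref{cor:maps}).

\medskip
We comment on earlier work and on the method.

\begin{itemize}
\item The closest results are those of Chevyrev--Ferrucci \cite{CF26} and Han \cite{Han26}. For $H\le1/2$, the first paper classifies the local square-integrable geometric \emph{lifts} of $X$. There are none if $H\le 1/4$ and $d\ge2$, and for $H>1/4$ they are time-dependent translations of the canonical lift. The second paper removes square-integrability for lifts that are local word by word, and draws the consequences for a linear equation on the Heisenberg group. In both, the first level is prescribed and the unknowns are finitely many iterated integrals, tied together by a triangular relation. Theorem~\ref{thm:flows} treats arbitrary nonlinear flows, where there is no such structure. Theorem~\ref{thm:paths} treats branched rough paths with any first level and any regularity.

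\item The papers \cite{CF26,Han26} do not assume stationarity, so their classification is not contained in ours. We do not classify non-stationary flows. Our obstruction at $H\le1/4$, however, needs no stationarity, and it extends the Heisenberg example to all non-commuting smooth vector fields (Theorem~\ref{thm:flows}\,(ii)).

\item For $H=1/2$ a local flow has independent increments. Theorem~\ref{thm:flows} is then essentially the classical description of Brownian flows \cite{Bax84,Kun90}; see also \cite{AS95}. That theory rests on martingales, which are not available for other $H$.

\item Our main tool is a sewing lemma for local stationary germs, valid at every positive exponent (Proposition~\ref{prop:sewing}). It should be compared with the sewing lemma \cite{Gub04}, its stochastic version above exponent $1/2$ \cite{Le20}, and its non-local version below exponent $1$ \cite{BZ22}. The proof analyses the block-sum operator on Wiener chaos. The use of chaos expansions to study locality is taken from \cite{CF26}. The role of Hermite processes as fixed points of block summation goes back to \cite{DM79,Taq79}.
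\end{itemize}

\subsection{Local flows and their drivers}\label{sec:defs}

Let $X=(X^1,\dots,X^d)$ be the canonical process on $\{\omega\in C(\R;\R^d):\omega_0=0\}$. Its components are independent fractional Brownian motions with $\E|X^i_{s,t}|^2=|t-s|^{2H}$, where $X_{s,t}=X_t-X_s$. Let $\Theta_r\omega=\omega_{r+\cdot}-\omega_r$. For an interval $I$, let $\FF_I$ be the completed $\sigma$-field generated by the increments of $X$ within $I$.

\begin{definition}
A family of random variables $(F_{s,t})_{s\le t}$ is \emph{local} if $F_{s,t}$ is $\FF_{[s,t]}$-measurable. It is \emph{stationary} if $F_{s+r,t+r}=F_{s,t}\circ\Theta_r$ almost surely, for each $r,s,t$.
\end{definition}

\begin{definition}
A \emph{flow} is a random continuous map $(s,t)\mapsto\phi_{s,t}$ from $\{s\le t\}$ to $C^\infty(\R^e;\R^e)$ such that $\phi_{t,t}=\id$ and $\phi_{s,t}=\phi_{r,t}\circ\phi_{s,r}$ for $s\le r\le t$. The space $C^\infty$ carries the topology of locally uniform convergence of all derivatives.
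\end{definition}

We write $F_I=F_{s,t}$ for $I=[s,t]$. Let $\A$ be the finite set of multisets $a=\{i_1,\dots,i_q\}$ of elements of $\{1,\dots,d\}$ for which $q\le1$ or $q(1-H)<1/2$. Put $H_a=H_q=1-q(1-H)$ and
\[
X^a_I=\lim\sum_{J}|J|^{1-q}\,{:}X^{i_1}_J\cdots X^{i_q}_J{:}\;.
\]
Here the colons denote the Wick product, $J$ runs over a partition of $I$, and the limit is taken in $L^2$ as the mesh tends to zero. For $a=\emptyset$, which we write as $a=0$, this is time. For $a=\{i\}$, which we write as $a=i$, it is $X^i$. Ranks $q\ge2$ occur only if $H>3/4$. The limit then exists because $|r-r'|^{-2q(1-H)}$ is locally integrable, and it is a Hermite process \cite{DM79,Taq79}. Each $X^a$ is additive, local, stationary and self-similar with exponent $H_a$. It lies in the $q$-th chaos and is H\"older continuous of every order below $H_a$.

The variables $x_a=X^a_{0,1}$ are linearly independent. By self-similarity, this gives the following fact.

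\medskip
\noindent$(\star)$ \emph{Let $W_a\in\R^e$ be not all zero, and let $H_*$ be the least $H_a$ with $W_a\ne0$. Then $t^{-H_*}\sum_aX^a_{0,t}W_a$ converges in law, as $t\to0$, to a variable which is not almost surely zero.}

\subsection{Organization of the paper}

Section~\ref{sec:local} contains the Gaussian estimates and the local sewing lemma. Section~\ref{sec:obstruction} isolates the obstruction at $H\le1/4$. Flows are classified in Section~\ref{sec:RDE} and rough paths in Section~\ref{sec:link}. Section~\ref{sec:examples} gives applications and discusses the hypotheses.

\section{Local functionals of fractional Brownian motion}\label{sec:local}

{\it This section is linear. We show that a local stationary family which is almost additive is close to a linear combination of the drivers $X^a$.}

\subsection{Preliminaries for Wiener chaos}

Let $\DD_j$ be the set of dyadic subintervals of $[0,1]$ of length $2^{-j}$, and let $\DD=\bigcup_j\DD_j$. The left and right halves of $I$ are $I^-$ and $I^+$, and
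\[
\delta F_I=F_I-F_{I^-}-F_{I^+}.
\]
We write $\|\cdot\|_{L^p}$ for norms over the probability space.

Put $\sigma=1/2-H$. The Wiener integral identifies the first chaos with the homogeneous Sobolev space $\hh=\dot H^\sigma(\R;\R^d)$, whose norm we normalise so that this is an isometry. Let $\hh_I$ be the closure of the step functions supported in $I$. The $q$-th chaos of $L^2(\FF_I)$ consists of the multiple integrals $\mathcal I_q(\kk)$ with symmetric kernel $\kk\in\hh_I^{\otimes q}$, and $\|\mathcal I_q(\kk)\|_{L^2}^2=q!\|\kk\|^2$. The projection $\pi_q$ onto the $q$-th chaos is bounded from $L^p$ to $L^2$ for every $p>1$. For these facts see \cite{Jan97}.

We use two standard properties of Sobolev spaces, see \cite[Ch.~1]{LM72} and \cite{Str67}.
\begin{enumerate}[label=(S\arabic*)]
\item For $|\nu|<1/2$, multiplication by the indicator of a half-line is bounded on $\dot H^\nu$.
\item For $0<\nu<1/2$, the square $\|g\|_{\dot H^\nu}^2$ is a constant multiple of $[g]^2_\R$, where
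\[
[g]_I^2=\iint_{I^2}\frac{|g(x)-g(x')|^2}{|x-x'|^{1+2\nu}}\,dx\,dx'.
\]
If $g$ is supported in $[0,1]$, then $\int|g|^2\lesssim[g]^2_\R\lesssim\int|g|^2+[g]^2_{[0,1]}$.
\end{enumerate}
For disjointly supported functions $g_l$, the formula in (S2) gives
\begin{equation}\label{eq:disjoint}
\Big\|\sum_lg_l\Big\|_{\dot H^\nu}^2\le2\sum_l\|g_l\|^2_{\dot H^\nu},\qquad 0<\nu<1/2 .
\end{equation}
A function $\chi\in C^1[0,1]$ extends to a compactly supported $C^1$ function, which lies in $\dot H^{-\sigma}$. Hence
\begin{equation}\label{eq:pairing}
\Big|\int g\cdot\chi\Big|\lesssim\|g\|\,\|\chi\|_{C^1[0,1]},\qquad g\in\hh_{[0,1]} .
\end{equation}
In particular $Lg=\int g\in\R^d$ is bounded on $\hh_{[0,1]}$. For $m\in\mathbb Z$, define an operator $T_m$ on $\hh_{[0,1]}$ by $\scal{g,T_mg'}=\scal{g,g'(\cdot-m)}$.

\begin{lemma}\label{lem:decouple}
There is $\rho\in(0,1)$ such that the following hold, with $\mu=2/(1+\rho)>1$.
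\begin{enumerate}[label=\upshape(\roman*)]
\item We have $\|T_m\|\le\rho$ for $m\neq0$. For $|m|\ge2$, with $c_H=H(2H-1)$,
\[
T_m=c_H|m|^{2H-2}L^*L+O(|m|^{2H-3}).
\]
\item Let $I,J$ have disjoint interiors, and let $F,G$ take values in $[0,1]$ and be measurable for $\FF_I$ and $\FF_J$ respectively. Then $\|FG\|_{L^2}\le(\|F\|_{L^2}\|G\|_{L^2})^{\mu/2}$.
\item Let $A_I\in\FF_I$ for $I\in\DD_j$. If $\Prob(\bigcup_IA_I)\le1/2$, then $\sum_I\Prob(A_I)\le C$, where $C$ does not depend on $j$ or on the events.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $g\in\hh_{(-\infty,0]}$ and $g'\in\hh_{[0,\infty)}$ be unit vectors with inner product $r$. By (S1), $1=\|g\|^2\le C\|g-rg'\|^2=C(1-r^2)$. So $|r|\le\rho$ for some fixed $\rho\in(0,1)$. For $|m|\ge2$ and step functions,
\[
\scal{g,T_mg'}=c_H\iint g(x)\cdot g'(y)\,|m+y-x|^{2H-2}\,dx\,dy .
\]
The function $|m+y-x|^{2H-2}-|m|^{2H-2}$ is $O(|m|^{2H-3})$ in $C^2([0,1]^2)$. Apply \eqref{eq:pairing} in each variable.

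(ii) The conditional expectation from $\FF_J$ to $\FF_I$ is the second quantization of an operator of norm at most $\rho$. By Nelson's theorem \cite[Ch.~5]{Jan97}, it is a contraction from $L^{1+\rho}$ to $L^{1+1/\rho}$. Therefore
\[
\E[F^2G^2]\le\|F^2\|_{L^{1+\rho}}\|G^2\|_{L^{1+\rho}}\le(\E F^2\,\E G^2)^{\mu/2}.
\]

(iii) Rescale the intervals to $[l,l+1]$, call the events $A_l$, and put $p_l=\Prob(A_l)$ and $S=\sum_l\one_{A_l}$. Since $\Prob(S=0)\ge1/2$, Chebyshev's inequality gives $(\E S)^2\le2\operatorname{Var}S$. Moreover,
\[
\operatorname{Var}S\le\sum_{q\ge1}\sum_{l,l'}\|T_{l-l'}\|^q\,\|\pi_q\one_{A_l}\|_{L^2}\|\pi_q\one_{A_{l'}}\|_{L^2}.
\]
Choose $Q$ with $\sum_m\|T_m\|^Q<\infty$. The terms with $q\ge Q$ contribute at most $\sum_{l,l'}\|T_{l-l'}\|^Q\sqrt{p_lp_{l'}}\lesssim\E S$. If $H\le1/2$, we can take $Q=1$, and we are done. If $H>1/2$ and $q<Q$, then $\|\pi_q\one_{A_l}\|_{L^2}\lesssim\|\one_{A_l}\|_{L^{1/H}}=p_l^H$. By the discrete Hardy--Littlewood--Sobolev inequality \cite[Ch.~10]{HLP52}, these terms contribute at most a multiple of
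\[
\sum_{l,l'}(1+|l-l'|)^{2H-2}p_l^Hp_{l'}^H\lesssim(\E S)^{2H}.
\]
So $(\E S)^2\lesssim\E S+(\E S)^{2H}$, and $\E S$ is bounded.
\end{proof}

\subsection{The subdivision operator}

Let $K=L^2(\FF_{[0,1]})$. For $I=[s,s+\lambda]$, let $U_I:K\to L^2(\FF_I)$ be the surjective isometry which evaluates a functional at the rescaled path $\lambda^{-H}X_{s,s+\lambda\,\cdot}$. Define operators on $K$ by
\[
R_n=\sum_{l=0}^{n-1}U_{[l/n,(l+1)/n]},\qquad R=R_2 .
\]
They preserve each chaos, and $R^j=R_{2^j}$. For $f=\mathcal I_q(\kk)$ put $\ell_qf=L^{\otimes q}\kk$. A change of variables gives $\ell_qR_n=n^{H_q}\ell_q$.

Additivity of $X^a$ gives $Rx_a=2^{H_a}x_a$. If $q$ is a rank occurring in $\A$, then the tensors $\ell_qx_a$ with $a$ of rank $q$ form a basis of the symmetric $q$-tensors over $\R^d$. We thus have a decomposition into closed $R$-invariant subspaces
\[
K=\operatorname{span}\{x_a\}\oplus K',\qquad K'=\{f:\ell_q\pi_qf=0\text{ for every rank $q$ occurring in }\A\}.
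\]

\begin{proposition}\label{prop:R}
For $f\in K'$ and $n\ge1$,
\begin{equation}\label{eq:Rbounds}
n\|f\|^2\lesssim\|R_nf\|^2\lesssim n\log(2n)\|f\|^2 .
\end{equation}
Moreover, $\bigcap_jR^jK'=\{0\}$.
\end{proposition}

\begin{proof}
We may treat each chaos separately, provided the constants in \eqref{eq:Rbounds} are uniform. Let $f=\mathcal I_q(\kk)\in K'$, where $q\ge1$. By self-similarity,
\[
\|R_nf\|^2=q!\sum_{|m|<n}(n-|m|)\scal{\kk,T_m^{\otimes q}\kk}.
\]
By Lemma~\ref{lem:decouple}\,(i), $\sum_{m\neq0}\|T_m\|^q\le1/2$ for all large $q$. For these $q$, the ratio $\|R_nf\|^2/(n\|f\|^2)$ lies in $[1/2,3/2]$. It remains to prove \eqref{eq:Rbounds} for each fixed $q$.

\emph{Upper bound.} Lemma~\ref{lem:decouple}\,(i) gives
\begin{equation}\label{eq:Rexp}
\|R_nf\|^2=q!\,c_H^q\,|\ell_qf|^2\sum_{2\le|m|<n}(n-|m|)|m|^{-2q(1-H)}+O(n\|f\|^2).
\end{equation}
Either $\ell_qf=0$ or $2q(1-H)\ge1$, so the upper bound follows.

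\emph{Lower bound.} For $g=(g_0,\dots,g_{n-1})\in\hh_{[0,1]}^n$, let $Sg=\sum_lg_l(\cdot-l)$. Let $\iota_l$ be the inclusion of the $l$-th component. Then $\|R_nf\|^2=q!\|S^{\otimes q}\sum_l\iota_l^{\otimes q}\kk\|^2$. Suppose that $S^*S\ge cG$ for a non-negative block operator $G=(G_{ll'})$, with $c>0$ independent of $n$. Tensor powers preserve the order of non-negative operators, so
\begin{equation}\label{eq:tensor}
\|R_nf\|^2\gtrsim\sum_{l,l'}\scal{\kk,G_{ll'}^{\otimes q}\kk}.
\end{equation}

For $H\ge1/2$ we claim that $G=\id$ works, which proves the bound. This is clear for $H=1/2$. For $H>1/2$, let the $g_l$ be step functions. Choose $\chi_l\in\dot H^{-\sigma}$ with $\int g_l\cdot\chi_l=\|g_l\|^2$ and $\|\chi_l\|_{\dot H^{-\sigma}}\lesssim\|g_l\|$. By (S1) we may assume that $\chi_l$ is supported in $[0,1]$. Pairing $Sg$ with $\sum_l\chi_l(\cdot-l)$ and using \eqref{eq:disjoint}, we get $\sum_l\|g_l\|^2\lesssim\|Sg\|(\sum_l\|g_l\|^2)^{1/2}$, as claimed.

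For $H<1/2$, let $Pg_l=g_l-(Lg_l)\one_{[0,1]}$. Since $Pg_l$ has mean zero, $\int|Pg_l|^2\le[g_l]^2_{[0,1]}$. So (S2) gives
\[
\sum_l\|Pg_l\|^2\lesssim\sum_l[g_l]^2_{[0,1]}\lesssim\|Sg\|^2 .
\]
By \eqref{eq:disjoint}, also $\|S(g-Pg)\|\lesssim\|Sg\|$. We may therefore take
\[
G_{ll'}=r(l-l')L^*L+\delta_{ll'}P^*P,\qquad r(m)=\E[X^1_{0,1}X^1_{m,m+1}].
\]
The diagonal block $G_0=L^*L+P^*P$ is bounded below, and the right side of \eqref{eq:tensor} equals
\[
n\scal{\kk,G_0^{\otimes q}\kk}+|\ell_qf|^2\sum_{l\neq l'}r(l-l')^q .
\]
If $q=1$, then $\ell_qf=0$ and we are done. Let $q\ge2$. The function $r$ is even, is negative off the origin, and sums to zero. Hence $\sum_{m\ne0}|r(m)|=1$ and $|r(m)|\le1/2$ for $m\neq0$, so that $\sum_{m\neq0}|r(m)|^q\le1/2$. As $|\ell_qf|^2\le\scal{\kk,G_0^{\otimes q}\kk}$, the second term is at most half of the first in absolute value.

\emph{The intersection.} Suppose that $f=R_nf_n$ for every power $n$ of two, with $f_n=\mathcal I_q(\kk_n)\in K'$. By the lower bound, $\|f_n\|\lesssim n^{-1/2}$.

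We first show that $\ell_qf=0$. This holds by definition if the rank $q$ occurs in $\A$. If $H_q<1/2$, then $|\ell_qf|=n^{H_q}|\ell_qf_n|\to0$. In the remaining case $q\ge2$ and $H_q=1/2$, we have $c_H>0$. Then \eqref{eq:Rexp}, applied to $f_n$, gives $\|f\|^2\ge c|\ell_qf|^2\log n-C$, and again $\ell_qf=0$.

It follows that $\ell_qf_n=0$. For test functions $\chi_1,\dots,\chi_q$,
\[
\Big\langle\kk,\bigotimes_i\chi_i\Big\rangle=n^{-q(1-H)}\sum_{l=0}^{n-1}\Big\langle\kk_n,\bigotimes_i\chi_i\Big(\frac{l+\cdot}{n}\Big)\Big\rangle .
\]
Each rescaled test function is a constant plus $O(1/n)$ in $C^1[0,1]$, and $\kk_n$ annihilates products of constants. By \eqref{eq:pairing}, each summand is $O(\|\kk_n\|/n)$. Letting $n\to\infty$ gives $\kk=0$.
\end{proof}

The bounds \eqref{eq:Rbounds} extend, with the same constants, to functionals with values in a separable Hilbert space. Put $h_0=H\wedge\frac12$. Since every $H_a$ is at least $h_0$, we also have
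\begin{equation}\label{eq:lowerK}
\|R^jf\|\gtrsim2^{jh_0}\|f\|\qquad\text{for all }f\in K .
\end{equation}

\subsection{Local sewing}

\begin{lemma}\label{lem:stable}
Let $R$ be a bounded operator on a Banach space with $\|R^jf\|\ge c2^{j\gamma_0}\|f\|$ for all $j$ and $f$, where $c>0$. For every $\gamma<\gamma_0$ there is $\eta>0$ with the following property. If
\[
\|f_j-Rf_{j+1}\|\le\eta\|f_{j+1}\|+C2^{-\gamma j}
\]
for some $C$ and all $j$, then $\|f_j\|\lesssim2^{-\gamma j}$.
\end{lemma}

\begin{proof}
Take $\gamma_1\in(\gamma,\gamma_0)$ and $m\geq1$ such that $\|R^mf\|\ge2^{\gamma_1m}\|f\|$. The equivalent norm $|f|=\sum_{i<m}2^{-\gamma_1i}\|R^if\|$ satisfies $|Rf|\ge2^{\gamma_1}|f|$. Hence $(2^{\gamma_1}-C'\eta)|f_{j+1}|\le|f_j|+C''2^{-\gamma j}$, where $C'$ depends only on $R$, $\gamma_1$ and $m$. Choose $\eta$ so that $2^{\gamma_1}-C'\eta>2^\gamma$, and iterate.
\end{proof}

\begin{proposition}\label{prop:sewing}
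Let $\gamma>0$, and let $(F_I)_{I\in\DD}$ be local, stationary and square-integrable, with values in a separable Hilbert space $\YY$. Suppose that $\|\delta F_I\|_{L^2}\lesssim|I|^{\gamma'}$ for every $\gamma'<\gamma$. Then there are $W_a\in\YY$ such that, for every $\gamma'<\gamma$,
\[
\Big\|F_I-\sum_{H_a<\gamma}X^a_IW_a\Big\|_{L^2}\lesssim|I|^{\gamma'}.
\]
\end{proposition}

\begin{proof}
There are $f_j\in K\otimes\YY$ with $F_I=U_If_j$ for all $I\in\DD_j$. The hypothesis says that $e_j=f_j-Rf_{j+1}$ is $O(2^{-\gamma'j})$. We treat the invariant components of $f_j$ one at a time.

The coefficient $c_j\in\YY$ of $x_a$ satisfies $c_j=2^{H_a}c_{j+1}+O(2^{-\gamma'j})$. If $H_a\ge\gamma$, Lemma~\ref{lem:stable} gives $c_j=O(2^{-\gamma'j})$. If $H_a<\gamma$, take $\gamma'>H_a$. Then $2^{jH_a}c_j$ converges to some $W_a$, and $c_j=2^{-jH_a}W_a+O(2^{-\gamma'j})$. Note that $2^{-jH_a}U_Ix_a=X^a_I$.

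Now let $f_j\in K'\otimes\YY$. If $\gamma\le1/2$, then $f_j=O(2^{-\gamma'j})$ by Lemma~\ref{lem:stable} and the lower bound in \eqref{eq:Rbounds}. If $\gamma>1/2$, take $\gamma'>1/2$ and write
\[
f_j=\sum_{i<n}R^ie_{j+i}+R^nf_{j+n}.
\]
By the upper bound in \eqref{eq:Rbounds}, the series converges and its sum is $O(2^{-\gamma'j})$. So the limits $g_j=\lim_nR^nf_{j+n}$ exist in $K'\otimes\YY$, and $g_j=Rg_{j+1}$. Pairing with vectors of $\YY$ and using $\bigcap_jR^jK'=\{0\}$, we get $g_j=0$.
\end{proof}

\section{An obstruction at the second level}\label{sec:obstruction}

{\it By \cite{CF26,Han26}, no local L\'evy area exists when $H\le1/4$. A nonlinear flow satisfies Chen's relation only approximately, so we need a version of this fact which tolerates errors. Stationarity is not assumed in this section.}

\begin{proposition}\label{prop:area}
Let $H\le1/4$, let $(F_I)_{I\in\DD}$ be local and real-valued, and let $(c_{ij})$ be a $d\times d$ matrix. Put
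\[
r_I=\delta F_I-\sum_{i,j}c_{ij}X^i_{I^-}X^j_{I^+}.
\]
Suppose that, for some $\kappa>0$ and all $m$,
\begin{equation}\label{eq:areahyp}
2^{-m}\sum_{I\in\DD_m}\Big(\Prob(|F_I|>1)+\E[1\wedge|r_I|]\Big)\lesssim2^{-m(2H+\kappa)}.
\end{equation}
Then $c$ is symmetric.
\end{proposition}

\begin{proof}
Replacing $F_I$ by $F_I\one_{|F_I|\le1}$ preserves \eqref{eq:areahyp}. After this replacement, the $r_I$ are uniformly bounded in every $L^p$. Given $\eps>0$, H\"older's inequality gives $\|r_I\|_{L^p}\lesssim\E[1\wedge|r_I|]^{1-\eps}$ for $p>1$ close enough to $1$. Since $\pi_2$ maps $L^p$ to $L^2$, Jensen's inequality yields
\begin{equation}\label{eq:pi2}
2^{-m}\sum_{I\in\DD_m}\|\pi_2r_I\|_{L^2}\lesssim2^{-m(2H+\kappa/2)}.
\end{equation}

Fix $i\neq j$. The closed span of the products $\int g\,dX^i\int g'\,dX^j$ is a subspace of the second chaos, isometric to $\dot H^\sigma\otimes\dot H^\sigma$. Let $\kk_I$ and $g_I$ be the kernels of the projections of $F_I$ and $r_I$ onto it. By locality and (S2), they are square-integrable functions supported in $I^2$. They satisfy
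\begin{equation}\label{eq:kernels}
\kk_I=\kk_{I^-}+\kk_{I^+}+c_{ij}\one_{I^-\times I^+}+c_{ji}\one_{I^+\times I^-}+g_I .
\end{equation}
By (S2) in each variable, the squared norm of a kernel $\kk$ is a constant multiple of
\[
\int_{\R^4}\frac{|\Box\kk|^2}{(|x-x'||y-y'|)^{2-2H}},\qquad \Box\kk=\kk(x,y)-\kk(x',y)-\kk(x,y')+\kk(x',y').
\]
Let $\Lambda_I(\kk)$ be the average of $\Box\kk$ over the set where $x,y,x',y'$ lie in the first, second, third and fourth quarter of $I$ respectively. These sets are disjoint as $I$ ranges over $\DD$. Therefore
\[
\sum_{I\in\DD}|I|^{4H}\Lambda_I(\kk)^2\lesssim\|\kk\|^2 .
\]
Define the seminorms $\mathcal N_n(\kk)=\sum_{I\in\DD_n}|I|\,|\Lambda_I(\kk)|$. Let $\kk$ be supported in $J^2$, where $J\in\DD_m$. Since $4H\le1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:Nn}
\mathcal N_n(\kk)\lesssim|J|^{1-2H}\|\kk\|\quad\text{for }n\ge m-1,\qquad\text{and}\qquad\lim_{n\to\infty}\mathcal N_n(\kk)=0 .
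\end{equation}

Iterate \eqref{eq:kernels} down to level $n+2$, and apply $\Lambda_I$ for $I\in\DD_n$. The kernels $\kk_J$ with $J\in\DD_{n+2}$ contribute nothing, because the four variables lie in different quarters of $I$. Off the diagonal squares of level $n+2$, the indicator functions add up to $c_{ij}\one_{x<y}+c_{ji}\one_{x>y}$, which contributes $c_{ij}-c_{ji}$. Summing over $I$, we obtain
\[
|c_{ij}-c_{ji}|\le\mathcal N_n(\kk_{[0,1]})+\sum_{m\le n+1}\sum_{J\in\DD_m}\mathcal N_n(g_J).
\]
By \eqref{eq:pi2} and \eqref{eq:Nn}, the $m$-th term is $O(2^{-m\kappa/2})$ uniformly in $n$, and it tends to zero as $n\to\infty$. The first term also tends to zero. By dominated convergence, $c_{ij}=c_{ji}$.
\end{proof}

\section{Rough differential equations}\label{sec:RDE}

{\it We recover the vector fields of a flow one exponent at a time. At each stage, the difference between the flow and an Euler expansion is almost additive, and Proposition~\ref{prop:sewing} identifies its leading part.}

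\subsection{Preliminaries for Euler expansions}

Put
\[
N=\lfloor1/H\rfloor,\qquad h=\min_{a\in\A}H_a,\qquad\theta=(N+1)h .
\]
If $H\le1/2$, then $h=H$. If $H>1/2$, then $N=1$ and $h>1/2$. In both cases $\theta>1$.

Let $\X$ be the following weakly geometric lift of $(X^a)_{a\in\A}$. For $H>1/2$ it is given by Young integration. For $1/4<H\le1/2$ it is the canonical lift of $X$ \cite{CQ02}, paired with time by Young integration. For $H\le1/4$ we pair with time any $\alpha$-H\"older lift of $X(\omega)$, where $1/(N+1)<\alpha<H$. Such a lift exists by \cite{LV07}, and the choice will not matter.

A collection $V=(V_a)_{a\in\A}$ of smooth vector fields is \emph{admissible} if $H>1/4$ or if $V_1,\dots,V_d$ commute. For a word $w=w_1\dots w_n$ in the letters $1,\dots,d$, let $V_w=V_{w_1}\cdots V_{w_n}\id$, where vector fields act as derivations. Let $\XX^w_I=\scal{\X_I,w}$ if $H>1/4$, and $\XX^w_I=X_I^{w_1}\cdots X_I^{w_n}/n!$ if $H\le1/4$. In both cases $\XX^w$ is local and stationary, and $\|\XX_I^w\|_{L^p}\lesssim|I|^{nH}$ for all $p<\infty$. Define
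\[
\Psi^V_I=\id+\sum_{a\in\A}X^a_IV_a+\sum_{2\le|w|\le N}\XX^w_IV_w .
\]

We recall the following from \cite[Ch.~9--11]{FV10}. For compactly supported smooth $V$, the equation $dY=V(Y)\,d\X$ has a flow $\Phi$. The maps $\Phi_{s,t}$ are Lipschitz, uniformly for $s,t$ in a compact set. They differ from their step-$N$ Euler expansion by $O(|t-s|^{\theta'})$ for some $\theta'>1$.

In that expansion, words of length at least two which contain the letter $0$ can be absorbed into the error. Where $V_1,\dots,V_d$ commute, $V_w$ is symmetric in the letters of $w$. By the shuffle relation, only the first level of $\X$ then enters. So, on any open set on which $V$ is admissible,
\begin{equation}\label{eq:Euler}
\Phi_{s,t}(y)=\Psi^V_{s,t}(y)+O(|t-s|^{\theta'}).
\end{equation}
For a general admissible $V$, a continuous path $Y$ solves \eqref{eq:RDE} if $Y_t=\Psi^V_{s,t}(Y_s)+O(|t-s|^{\theta'})$ locally uniformly, for some $\theta'>1$. This is Davie's form \cite{Dav08} of the usual definition. Solutions are unique, and for $H\le1/4$ they do not depend on the chosen lift.

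Let $B_k\subset\R^e$ be the ball of radius $k$ about the origin, and let $\|\cdot\|_k$ be the norm of $C^k(B_k)$. For every $k$ and $\eps\in(0,1)$ there is $k'$ for which the interpolation inequality
\begin{equation}\label{eq:interp}
\|g\|_k\lesssim\|g\|_{L^2(B_k)}^{1-\eps}\|g\|_{k'}^\eps
\end{equation}
holds. We say that a $C^\infty$-valued family $(F_I)_{I\in\DD}$ \emph{has order $\gamma$} if
\[
\big\|1\wedge\|F_I\|_k\big\|_{L^2}\lesssim|I|^{\gamma'}\qquad\text{for all $k$ and all }\gamma'<\gamma .
\]

\begin{lemma}\label{lem:Euler}
Let $V$ be admissible. Then $\|\Psi^V_I-\id\|_k$ is $O(|I|^h)$ in $L^p$ for all $k$ and $p<\infty$. The family $\Psi^V_I-\Psi^V_{I^+}\circ\Psi^V_{I^-}$ has order $\theta$.
\end{lemma}

\begin{proof}
The first claim is clear. Let $\eps=|I|^{h'}$ with $0<h'<h$. Outside an event whose probability is $O(|I|^p)$ for every $p$, we have $|X^a_J|\le\eps^{H_a/h}$ and $|\XX^w_J|\le\eps^{|w|}$ for $J\in\{I,I^-,I^+\}$. We work outside this event, uniformly on compact sets.

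Write $\Psi^V_J=Q_J\,\id$, where $Q_J=1+\sum_aX^a_JV_a+\sum_w\XX^w_JV_{w_1}\cdots V_{w_n}$. The shuffle relation gives $Q_J(gg')=Q_Jg\,Q_Jg'+O(\eps^{N+1})$. Hence $g\circ\Psi^V_J=Q_Jg+O(\eps^{N+1})$ for polynomials $g$, and then for smooth $g$ by Taylor's formula. We also have $Q_{I^-}Q_{I^+}=Q_I+O(\eps^{N+1})$, by Chen's relation if $H>1/4$ and by commutativity if $H\le1/4$. Taking $g=\Psi^V_{I^+}$ bounds the difference in the statement by $O(\eps^{N+1})$. All its derivatives are locally bounded, so \eqref{eq:interp} concludes the proof.
\end{proof}

\subsection{Local flows solve rough differential equations}

\begin{theorem}\label{thm:flows}
Let $H\in(0,1)$.
\begin{enumerate}[label=\upshape(\roman*)]
\item Let $\phi$ be a local stationary flow. There is a unique admissible collection $V$ of deterministic smooth vector fields such that, almost surely, $t\mapsto\phi_{s,t}(y)$ solves \eqref{eq:RDE} for all $s$ and $y$. Conversely, if $V$ is admissible and almost surely no solution of \eqref{eq:RDE} explodes, then the solution flow is local and stationary.
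\item Let $H\le1/4$, and let $\phi$ be a local flow, not necessarily stationary. Let $f_1,\dots,f_d$ be smooth vector fields and let $\kappa>0$. Suppose that, almost surely,
\begin{equation}\label{eq:consistent}
\phi_{s,t}(y)=y+\sum_{i=1}^dX^i_{s,t}f_i(y)+O(|t-s|^{H+\kappa}),
\end{equation}
uniformly for $0\le s\le t\le1$ and $y$ in compact sets. Then $f_1,\dots,f_d$ commute.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition \eqref{eq:consistent} is a minimal sense in which $\phi$ can be said to solve \eqref{eq:intro}. Let $f$ be bounded with bounded derivatives of all orders. The theorem then says that \eqref{eq:intro} has a local solution theory if and only if $H>1/4$ or $f_1,\dots,f_d$ commute. For $H\le1/2$, it also says that two local stationary flows satisfying \eqref{eq:consistent} differ only in the drift $V_0$.
\end{remark}

We prepare the proof with four lemmas. Let $u=\phi-\id$. The flow property reads
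\[
\delta u_I=\Xi(u_{I^-},u_{I^+}),\qquad\text{where}\quad\Xi(g,w)=w\circ(\id+g)-w .
\]
The map $\Xi$ is linear in $w$, and $\Xi(0,w)=0$. If $\|g\|_k,\|g'\|_k\le1$, the fundamental theorem of calculus and the chain rule give
\begin{equation}\label{eq:Xi}
\|\Xi(g,w)-\Xi(g',w)\|_k\lesssim\|g-g'\|_k\|w\|_{k+1}.
\end{equation}

In the next three lemmas, $\phi$ is local and stationary. By continuity, $\max_{I\in\DD_j}\|u_I\|_k\to0$ almost surely. Lemma~\ref{lem:decouple}\,(iii) and stationarity therefore give
\begin{equation}\label{eq:rare}
\Prob(\|u_I\|_k>\eta)\lesssim|I|\qquad\text{for all $k$ and }\eta>0 .
\end{equation}
Let $b$ be the supremum of all $\beta$ such that $\Prob(\|u_I\|_k>1)\lesssim|I|^{2\beta}$ for every $k$. Thus $b\ge1/2$.

\begin{lemma}\label{lem:first}
The family $u$ has order $h_0=H\wedge\frac12$.
\end{lemma}

\begin{proof}
Fix $k$, $\gamma<h_0$ and a small $\eta\in(0,1)$. Let $F_I=u_I\one_{\|u_I\|_{k+1}\le\eta}$, regarded as an element of $L^2(B_k)$. If $\|u_J\|_{k+1}\le\eta$ for $J=I,I^-,I^+$, then for $y\in B_k$,
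\[
|\delta F_I(y)|=|u_{I^+}(y+u_{I^-}(y))-u_{I^+}(y)|\le C\eta\,|F_{I^-}(y)|,
\]
with $C$ independent of $\eta$. The complementary event has probability $O(|I|)$ by \eqref{eq:rare}, and $\delta F_I$ is bounded. Writing $F_I=U_If_j$ for $I\in\DD_j$, we find
\[
\|f_j-Rf_{j+1}\|\le C\eta\|f_{j+1}\|+C_\eta2^{-j/2}.
\]
For small $\eta$, Lemma~\ref{lem:stable} and \eqref{eq:lowerK} give $\|f_j\|\lesssim2^{-\gamma j}$. Now apply \eqref{eq:interp} on the event where $\|u_I\|_{k+1}\le\eta$ and $\|u_I\|_{k'}\le1$, and \eqref{eq:rare} on its complement.
\end{proof}

\begin{lemma}\label{lem:improve}
Let $V$ be admissible, and suppose that $\phi-\Psi^V$ has order $\gamma\in(0,\theta\wedge b)$. Put
\[
\gamma_+=\min\{\mu\gamma,\ \gamma+h,\ \theta,\ b\}.
\]
Then $\phi-\Psi^{V'}$ has order $\gamma_+$ for some smooth $V'$, and $V'_a=V_a$ unless $\gamma\le H_a<\gamma_+$.
\end{lemma}

\begin{proof}
Let $\psi=\Psi^V-\id$ and $D=u-\psi$, and abbreviate the subscripts $I^\pm$ to $\pm$. By Lemma~\ref{lem:Euler}, up to a family of order $\theta$,
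\[
\delta D_I=\Xi(u_-,D_+)+\Xi(u_-,\psi_+)-\Xi(\psi_-,\psi_+).
\]
Consider the event where $\|u_\pm\|_{k+1}\le1$ and $\|\psi_\pm\|_{k+1}\le1$. Its complement has probability $O(|I|^{2\beta})$ for all $\beta<b$. On this event $\|D_\pm\|_{k+1}\le2$, and \eqref{eq:Xi} bounds the $\|\cdot\|_k$-norm of the right side by a multiple of
\[
\|D_-\|_k\|D_+\|_{k+1}+\|\psi_-\|_k\|D_+\|_{k+1}+\|D_-\|_k\|\psi_+\|_{k+1}.
\]
By Lemma~\ref{lem:decouple}\,(ii), the first product is $O(|I|^{\mu\gamma'})$ in $L^2$ for every $\gamma'<\gamma$. By H\"older's inequality with a high moment of $\psi$, the other two are $O(|I|^{\gamma'+h})$. Hence $\delta D$ has order $\gamma_+$.

Let $F_I=D_I\one_{\|D_I\|_k\le2}$, regarded as an element of the Hilbert space $W^{k,2}(B_k)$. The event $\{\|D_I\|_k>2\}$ has probability $O(|I|^{2\beta})$ for all $\beta<b$. So $F$ satisfies the hypothesis of Proposition~\ref{prop:sewing} with exponent $\gamma_+$, and we obtain coefficients $W_a\in W^{k,2}(B_k)$. For large $k$ they are continuous, and by $(\star)$ those obtained for different $k$ agree on their common domain. By Sobolev embedding, they define smooth vector fields $W_a$ on $\R^e$ such that
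\[
D-\sum_{H_a<\gamma_+}X^aW_a\quad\text{has order }\gamma_+ .
\]
Since $D$ has order $\gamma$, $(\star)$ shows that $W_a=0$ whenever $H_a<\gamma$. Put $W_a=0$ for $H_a\ge\gamma_+$, and let $V'=V+W$.

The difference $\Psi^{V'}-\Psi^V-\sum_aX^aW_a$ vanishes unless $N\ge2$ and $W_i\ne0$ for some $1\le i\le d$. In that case $\gamma\le H=h$, and the difference has order $2H\ge\gamma_+$.
\end{proof}

The next lemma rules out rare large displacements. Its dyadic argument is modelled on Chentsov's criterion \cite[\S\S12,\,15]{Bil68}.

\begin{lemma}\label{lem:tails}
If $\phi-\Psi^V$ has order $1/2$ for some admissible $V$, then $b=\infty$.
\end{lemma}

\begin{proof}
Say that an exponent $\beta$ is \emph{attained} if there is $\alpha>0$ such that $\Prob(\|u_I\|_k>|I|^\alpha)\lesssim|I|^\beta$ for all $k$. For $0<\alpha<h$, the hypothesis, Lemma~\ref{lem:Euler} and Chebyshev's inequality bound this probability by $O(|I|^{1-3\alpha})$. So some $\beta>1/\mu$ is attained. It suffices to show that if $\beta>1/\mu$ is attained, then so is $\mu\beta$.

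Fix $k$, and call $J\in\DD$ \emph{bad} if $\|u_J\|_{k+1}>|J|^\alpha$. By Lemma~\ref{lem:decouple}\,(ii), the probability that some dyadic $J\subseteq I$ has two bad halves is at most a multiple of
\[
\sum_{n\ge0}2^n(2^{-n}|I|)^{\mu\beta}\lesssim|I|^{\mu\beta}.
\]
Suppose there is no such $J$. We can then choose $I=J_0\supset J_1\supset\cdots$, where $J_{n+1}$ is a half of $J_n$ and the other half is not bad. For every $n$, the map $\phi_I$ is a composition, in some order, of $\phi_{J_n}$ and the maps of the $n$ discarded halves. Write these maps as $\id+g_i$, in the order in which they are applied. Then
\[
\sum_i\|g_i\|_{k+1}\le C|I|^\alpha+\|u_{J_n}\|_{k+1},
\]
and the last term tends to zero by continuity. The partial compositions $\id+w_i$ satisfy $w_{i+1}=w_i+g_{i+1}\circ(\id+w_i)$. Hence $\|w_{i+1}\|_k\le\|w_i\|_k+C\|g_{i+1}\|_{k+1}$ as long as $\|w_i\|_k\le1$. When $|I|$ is below a deterministic threshold, it follows that $\|u_I\|_k\le C|I|^\alpha\le|I|^{\alpha/2}$.
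\end{proof}

\begin{lemma}\label{lem:commute}
Let $H\le1/4$, let $\phi$ be a local flow, and let $f_1,\dots,f_d$ be smooth vector fields. They commute in each of the following cases:
\begin{enumerate}[label=\upshape(\alph*)]
\item $\phi$ is stationary and $D=u-\sum_iX^if_i$ has order $\gamma>H$;
\item $\phi$ satisfies \eqref{eq:consistent}.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $y,\lambda\in\R^e$ and $k\ge|y|+2$. We apply Proposition~\ref{prop:area} with
\[
F_I=\lambda\cdot u_I(y),\qquad c_{ij}=\lambda\cdot\big((f_i\cdot\nabla)f_j\big)(y).
\]
Symmetry of $c$ for all $y$ and $\lambda$ is the claim. Put $A=|X_{I^-}|+|X_{I^+}|$ and $B=1\wedge(\|D_{I^-}\|_k+\|D_{I^+}\|_k)$. When $A$ and $B$ are small, Taylor's formula gives
\[
\delta u_I(y)=\big((u_{I^-}\cdot\nabla)u_{I^+}\big)(y)+O((A+B)^3).
\]
Substituting $u=\sum_iX^if_i+D$, we obtain
\begin{equation}\label{eq:rbound}
1\wedge|r_I|\lesssim A^3+AB+B^2 .
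\end{equation}
This inequality is trivial when $A$ or $B$ is not small, so it always holds.

In case (a), \eqref{eq:areahyp} follows from \eqref{eq:rbound}, the Cauchy--Schwarz inequality and \eqref{eq:rare}.

In case (b), continuity of $\phi$ and \eqref{eq:interp} give $\|D_I\|_k=O(|I|^{H+\kappa/2})$ almost surely. By \eqref{eq:rbound} and the H\"older continuity of $X$, there is a deterministic $\kappa'\in(0,1/2)$ such that $r_I=o(|I|^{2H+\kappa'})$ almost surely, uniformly over $I\in\DD$. So, almost surely, only finitely many of the events
\[
A_I=\{|F_I|>1\}\cup\{|r_I|>|I|^{2H+\kappa'}\}\in\FF_I
\]
occur. By Lemma~\ref{lem:decouple}\,(iii), $\sum_{I\in\DD_m}\Prob(A_I)$ is bounded in $m$. This gives \eqref{eq:areahyp} with exponent $\kappa'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flows}]
Part (ii) is Lemma~\ref{lem:commute}\,(b). The converse statement in (i) holds because the solution flow is the limit of the Euler schemes built from $\Psi^V$, which is local and stationary. It remains to prove existence and uniqueness of $V$.

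\emph{Construction of $V$.} By Lemma~\ref{lem:first}, $\phi-\Psi^V$ has order $h_0$ for $V=0$. We apply Lemma~\ref{lem:improve} repeatedly, and must check that $V$ stays admissible. This is only an issue when $H\le1/4$. In that case the first application has $\gamma=H$ and $H<\gamma_+\le2H$. It produces $V_1,\dots,V_d$ such that $u-\sum_iX^iV_i$ has order $\gamma_+$, and these commute by Lemma~\ref{lem:commute}\,(a). All later applications have $\gamma>H$ and do not change $V_1,\dots,V_d$.

Each application either reaches the order $\theta\wedge b$ or gains at least $\min\{(\mu-1)h_0,h\}$. After finitely many steps, we thus have an admissible $V$ such that $\phi-\Psi^V$ has order $\theta\wedge b\ge1/2$. By Lemma~\ref{lem:tails}, $b=\infty$. So $\phi-\Psi^V$ has order $\theta>1$.

\emph{The flow solves the equation.} For every $k$,
\[
\E\sum_j\sum_{I\in\DD_j}1\wedge\|\phi_I-\Psi^V_I\|_k<\infty .
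\]
Hence $\sum_{I\in\DD_j}\|\phi_I-\Psi^V_I\|_k\to0$ almost surely. Let $\Phi$ be the flow of compactly supported vector fields which agree with $V$ on $B_{k+1}$. Let $s<t$ be dyadic points of $[0,1]$, and suppose that $Y_r=\phi_{s,r}(y)$ stays in $B_k$ for $r\in[s,t]$. Summing over the intervals $[r,r']\in\DD_j$ contained in $[s,t]$, for large $j$,
\[
Y_t-\Phi_{s,t}(y)=\sum_{[r,r']}\Big(\Phi_{r',t}\big(\phi_{r,r'}(Y_r)\big)-\Phi_{r',t}\big(\Phi_{r,r'}(Y_r)\big)\Big).
\]
By the Lipschitz bound on $\Phi$ and \eqref{eq:Euler}, the right side is at most a constant times
\[
\sum_{I\in\DD_j}\big(\|\phi_I-\Psi^V_I\|_k+|I|^{\theta'}\big),
\]
which tends to zero. So $Y_t=\Phi_{s,t}(y)$. Since $k$ is arbitrary and both flows are continuous, all trajectories of $\phi$ solve \eqref{eq:RDE} on $[0,1]$. Stationarity and the flow property extend this to all times.

\emph{Uniqueness.} If $V$ and $V'$ both generate $\phi$, then $\Psi^V_{0,t}(y)-\Psi^{V'}_{0,t}(y)=o(t)$ almost surely. If $N=1$, then $(\star)$ gives $V=V'$. If $N\ge2$, the terms with $|w|\ge2$ are $O(t^{2H})$ in probability, so $(\star)$ gives $V_i=V_i'$ for $1\le i\le d$. These terms then cancel, and $V_0=V_0'$ follows.
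\end{proof}

\section{Link with translation of rough paths}\label{sec:link}

{\it A rough path acts on its own state space by right multiplication. Applying Theorem~\ref{thm:flows} to this flow identifies it as a translation.}

\subsection{Preliminaries for forest series}

We use the notation of \cite[Sec.~3]{BCFP19}. Fix a finite set of labels containing $\A$. This is no restriction, since a rough path can always be viewed over a larger label set. Let $\BB$ be the span of the labelled rooted trees and $\BB^*$ the space of series of trees. Let $(\GG,\star)$ be the Butcher group, whose Lie algebra is $\BB^*$. Their truncations to forests with at most $n$ nodes are $\BB^n$ and $\GG^n$.

A \emph{multiplicative functional} is a random map $(s,t)\mapsto\Z_{s,t}\in\GG$ with continuous coordinates and with $\Z_{s,r}\star\Z_{r,t}=\Z_{s,t}$. It is a \emph{$\beta$-H\"older branched rough path} if, for every tree $\tau$ with $|\tau|$ nodes, $|\scal{\Z_{s,t},\tau}|\lesssim|t-s|^{\beta|\tau|}$ locally uniformly.

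Let $v=(v_a)_{a\in\A}\subset\BB^*$ and put $p_a=\bullet_a+v_a$. The translation $M_v$ is a continuous $\star$-morphism with $M_v\bullet_a=p_a$. On the fully lifted geometric rough path $\X$ it is therefore given by
\begin{equation}\label{eq:Mv}
M_v\X_{s,t}=\sum_w\scal{\X_{s,t},w}\;p_{w_1}\star\cdots\star p_{w_n},
\end{equation}
where $w=w_1\dots w_n$ runs over all words in the alphabet $\A$. Only finitely many words contribute to each coordinate. Equivalently, $t\mapsto M_v\X_{s,t}$ solves
\begin{equation}\label{eq:groupRDE}
d\Z=\sum_a\Z\star p_a\,dX^a,\qquad\Z_{s,s}=1,
\end{equation}
in every truncation; compare \cite[Rem.~35]{BCFP19}. Let $N_a\in\{0,1,\dots,\infty\}$ be the supremum of $|\tau|$ over the trees with $\scal{p_a,\tau}\ne0$, with $N_a=0$ if $p_a=0$.

We call $v$ \emph{admissible} if $H>1/4$ or if $p_1,\dots,p_d$ span a space of dimension at most one. In the second case $p_i=\lambda_ip$ for some $\lambda\in\R^d$ and $p\in\BB^*$. Then \eqref{eq:Mv} involves only the lift of the planar path $(t,\lambda\cdot X_t)$, which is canonical for every $H$.

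\subsection{Local rough paths are translations}

\begin{theorem}\label{thm:paths}
Let $H\in(0,1)$.
\begin{enumerate}[label=\upshape(\roman*)]
\item A multiplicative functional $\Z$ is local and stationary if and only if $\Z=M_v\X$ almost surely for some admissible $v$. This $v$ is unique.
\item Let $v$ be admissible and $\beta\in(0,1]$. Then $M_v\X$ is almost surely a $\beta$-H\"older branched rough path if and only if
\begin{equation}\label{eq:sharp}
\beta N_0\le1\qquad\text{and}\qquad\beta N_a<H_a\quad\text{for all }a\ne0 .
\end{equation}
\item Let $H>1/4$ and $H/2\le\beta<H$. The local stationary $\beta$-H\"older branched rough paths over $\R^d$ with first level $X$ are exactly the restrictions of $M_v\X$ to forests with labels in $\{1,\dots,d\}$, where $v_a=0$ for $a\neq0$ and $v_0$ is a linear combination of trees $\tau$ with these labels and $2\le|\tau|\le1/\beta$.
\end{enumerate}
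\end{theorem}

\begin{remark}
By \eqref{eq:conversion}, an equation driven by any local stationary branched rough path is the equation driven by $\X$ along the vector fields $f^v$. Part (iii) says that the renormalization group of \cite[Thm.~50]{BCFP19} is as large as it can be: the subgroup which fixes the first level acts simply transitively on the local stationary lifts.
\end{remark}

\begin{remark}
The substance of (ii) is the necessity of \eqref{eq:sharp}. Sufficiency is the degree count of \cite{BCFP19}, carried out letter by letter. For example, let $H=1/2$, $d=1$, $N_0=5$ and $N_1=2$. Then \cite[Thm.~30]{BCFP19} gives the exponents $\beta<1/10$, while the exact range is $\beta\le1/5$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
(i) Identify $\GG^n$ with some $\R^e$ through its coordinates on trees. If $v$ is admissible, the left-invariant vector fields $g\mapsto g\star p_a$ are admissible. So $M_v\X$ is local and stationary by \eqref{eq:groupRDE} and Theorem~\ref{thm:flows}.

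Conversely, let $\Z$ be local and stationary. Then $\phi_{s,t}(g)=g\star\Z_{s,t}$ is a local stationary flow on $\GG^n$. Let $V$ be its vector fields. Every left multiplication $\Gamma$ commutes with $\phi$. It is also affine in the tree coordinates, because the trunk of a cut tree is a tree or is empty. Hence $\Gamma_*V$ generates $\phi$ as well, and uniqueness gives $\Gamma_*V=V$. Thus $V_a(g)=g\star p_a^{(n)}$ for unique $p_a^{(n)}\in\BB^n$. By uniqueness again, these elements are compatible under truncation, so they define $p_a\in\BB^*$. Now $\Z$ solves \eqref{eq:groupRDE}, and so $\Z=M_v\X$ with $v_a=p_a-\bullet_a$.

If $H\le1/4$, then $p_1,\dots,p_d$ commute, and we must show that they are proportional. The Lie algebra $\BB$ is free \cite{Foi02,Cha10}. By the Shirshov--Witt theorem \cite[Ch.~2]{Reu93}, two commuting elements of $\BB$ are linearly dependent. Let $p,p'\in\BB^*$ be non-zero and commute. Their homogeneous parts of lowest degree commute, so they are proportional. Choose $c$ such that these parts cancel in $p'-cp$. If $p'-cp$ were non-zero, the same argument would make its lowest part proportional to that of $p$. This is impossible, as the degrees differ.

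(ii) Assume \eqref{eq:sharp}. Put $\alpha_0=1$, and for $a\ne0$ choose $\alpha_a\in[\beta N_a,H_a)$ close to $H_a$. If $H\le1/4$, choose the lift to be H\"older with these exponents. The estimates for Young pairings and the extension theorem \cite[Ch.~9]{FV10} give
\[
|\scal{\X_{s,t},w}|\lesssim|t-s|^{\alpha_{w_1}+\dots+\alpha_{w_n}}.
\]
A word contributes to the coordinate $\tau$ of \eqref{eq:Mv} only if $|\tau|\le\sum_iN_{w_i}$. In that case $\sum_i\alpha_{w_i}\ge\beta|\tau|$, so $M_v\X$ is $\beta$-H\"older.

Conversely, let $M_v\X$ be $\beta$-H\"older. Suppose that $\scal{p_a,\tau}\neq0$ and $\beta|\tau|\ge H_a$ for some tree $\tau$ and some $a\ne0$. Words of length at least two contribute $O(|t-s|^{\gamma})$ to \eqref{eq:Mv} for every $\gamma<2h$, and $2h>H_a$. Hence $\sum_{a'}\scal{p_{a'},\tau}X^{a'}$ is almost surely $H_a$-H\"older on $[0,1]$.

Let $H_*\le H_a$ be the least exponent occurring in this sum with a non-zero coefficient, and let $Y$ be the sum of the terms with $H_{a'}=H_*$. The other terms are $H_*$-H\"older, so $Y$ is too. The variable $Y_{0,1}$ is a non-zero element of a chaos of positive order, so it is unbounded \cite[Ch.~6]{Jan97}. For each $C$, the events $\{|Y_I|>C|I|^{H_*}\}$ thus have a positive probability which does not depend on $I$. By Lemma~\ref{lem:decouple}\,(iii), for large $j$ their union over $I\in\DD_j$ has probability greater than $1/2$. Letting $C\to\infty$ contradicts the H\"older continuity of $Y$. So $\beta N_a<H_a$ for all $a\neq0$.

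Finally, let $v'$ be obtained from $v$ by truncating $p_0$ at level $\lfloor1/\beta\rfloor$. By what we have proved, $M_{v'}\X$ is a $\beta$-H\"older branched rough path. It agrees with $M_v\X$ up to level $\lfloor1/\beta\rfloor$. By uniqueness in the extension theorem \cite[Thm.~7.3]{Gub10}, the two coincide. Then $v'=v$ by (i), that is, $\beta N_0\le1$.

(iii) Restricting to forests with labels in $\{1,\dots,d\}$ amounts to deleting from each $p_a$ the trees which carry another label. So the rough paths described are local, stationary and $\beta$-H\"older by (i) and (ii), and their first level is $X$.

Conversely, let $\Z$ be such a lift, and let $(p_a)$ be given by (i). By uniqueness, the $p_a$ involve only the labels $1,\dots,d$. Since $2\beta\ge H$, condition \eqref{eq:sharp} gives $N_a\le1$ for $a\ne0$. The first level of $\Z$ is $X$ and the $x_a$ are linearly independent. Hence $p_i=\bullet_i$ for $1\le i\le d$, the $p_a$ of rank at least two vanish, and $p_0$ contains no one-node tree. Since $\beta N_0\le1$, we can take $v_0=p_0$ in the statement.
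\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Arbitrary counterterms}

Let $\xi^\eps$ be the derivative of $X$, mollified by a smooth kernel supported in $[-\eps,\eps]$. Consider any equation
\[
\dot Y_t=G_\eps(Y_t,\xi^\eps_t,\dot\xi^\eps_t,\dots)
\]
which has a flow $\phi^\eps$. The function $G_\eps$ may depend on $\eps$ in any way. The flow $\phi^\eps$ is stationary, and $\phi^\eps_{s,t}$ is $\FF_{[s-\eps,t+\eps]}$-measurable.

\begin{corollary}\label{cor:limits}
Let $\phi$ be a flow such that $\phi^\eps_{s,t}(y)\to\phi_{s,t}(y)$ in probability for all $s,t,y$. Then $\phi$ is the solution flow of \eqref{eq:RDE} for some admissible $V$.
\end{corollary}

\begin{proof}
Stationarity passes to the limit. For small $\eta>0$, the map $\phi_{s+\eta,t-\eta}$ is $\FF_{[s,t]}$-measurable. Letting $\eta\to0$ shows that $\phi$ is local, so Theorem~\ref{thm:flows} applies.
\end{proof}

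\begin{example}
Let $H>3/4$ and $e=1$. The flow $\phi_{s,t}(y)=y+X^{\{1,1\}}_{s,t}$ is local and stationary. By the uniqueness in Theorem~\ref{thm:flows}, it is not generated by time and $X$ alone. So $3/4$ is the exact threshold up to which the translations of $(t,X)$ are exhaustive.
\end{example}

\subsection{Continuous maps on rough path space}

Let $\alpha\le1/2$. Let $\mathcal R^\alpha$ be the space of geometric $\alpha$-H\"older rough paths over $\R^d$ with time axis $\R$. This is the closure of the lifts of smooth paths in the local $\alpha$-H\"older rough path topology. Write $\bar{\mathbf x}$ for the pairing of $\mathbf x\in\mathcal R^\alpha$ with time.

\begin{corollary}\label{cor:maps}
Let $F$ assign to each $\mathbf x\in\mathcal R^\alpha$ a continuous $\GG$-valued map $(s,t)\mapsto F(\mathbf x)_{s,t}$ satisfying Chen's relation. Suppose that $F$ commutes with time shifts, and that $F(\mathbf x)_{s,t}$ is continuous in $\mathbf x$ and depends only on the restriction of $\mathbf x$ to $[s,t]$. Then there is a unique $v=(v_0,\dots,v_d)$ such that $F(\mathbf x)=M_v\bar{\mathbf x}$ for all $\mathbf x$.
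\end{corollary}

\begin{proof}
Take $H=2/3$, and let $\mathbf x$ be the Young lift of $X$. Then $F(\mathbf x)$ is a local stationary multiplicative functional. By Theorem~\ref{thm:paths}, the identity holds almost surely for a unique $v$. Both sides are continuous in $\mathbf x$. The law of $\mathbf x$ has full support in $\mathcal R^\alpha$, because the support of $X$ in the local $3/5$-H\"older topology contains all smooth paths starting at zero.
\end{proof}

\subsection{The role of the hypotheses}

Stationarity is needed in Theorem~\ref{thm:flows}\,(i), as the flow of a non-autonomous ordinary differential equation shows. Locality is needed as well: the flow $y\mapsto y+\int_s^t\sin(X^1_{r-1,r})\,dr$ is stationary and is not of the form \eqref{eq:RDE}. Nor can locality be weakened to adaptedness in Theorem~\ref{thm:flows}\,(ii), since Xu \cite{Xu26} constructs stationary adapted lifts for every $H\le1/4$. Finally, convergence in probability cannot be replaced by convergence in law in Corollary~\ref{cor:limits}. Limits in law may be driven by new, independent Brownian motions \cite{Hai25}.

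\end{document}
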